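\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\m}{\mathfrak{m}}

\title[Mirrors to subvarieties of algebraic tori]{Immersed tropical Lagrangians as mirrors to arbitrary subvarieties of algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every subvariety of $(\K^*)^n$, for $n\geq3$ and $\K\neq\mathbb{F}_2$, is the Floer-theoretic support of an exact Lagrangian immersion in $T^*T^n$ which carries a rank one local system, has no bounding cochain, and lies arbitrarily close to the conormal lift of the tropicalization. The immersion depends only on the monomials in a tropical basis, and its Floer complex is the Koszul complex of that basis. Thus one immersion serves for all linear subspaces with a given matroid, and one immersion over the $(n+1)$-valent tropical vertex is mirror to $\mathcal{O}_C\oplus\mathcal{O}_C[1]$ for every generic line $C\subset\mathbb{P}^n$. This extends a theorem of Haney on lines in $\mathbb{P}^3$. We also prove that a very general line in $\mathbb{P}^3$ is not the support of any rank one brane with a single conormal end over each leg.
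\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Homological mirror symmetry~\cite{Kon} matches Lagrangian branes in $T^*T^n$ with complexes of coherent sheaves on the torus $(\K^*)^n$. The SYZ picture~\cite{SYZ} predicts where to find the brane corresponding to a subvariety $Y$: its projection to the cotangent fiber $Q=\R^n$ should stay near the tropicalization of $Y$. Such Lagrangians were constructed for hypersurfaces and for trivalent curves in~\cite{Mat,Mik,Hic1}. Hicks~\cite{Hic1,Hic2} studied their Floer theory, and showed that lifts of smooth genus zero curves admit bounding cochains over the Novikov field.

The first case beyond these is a generic line $C\subset\mathbb{P}^3$, whose tropicalization $V$ has one $4$-valent vertex. Haney~\cite{Han} constructed a singular Lagrangian lift of $V$ and doubled it to an exact immersion. His main theorem says that for each generic $C$ this immersion carries a rank one local system $\nabla$ whose \emph{Floer-theoretic support}
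\[ \{p\in(\K^*)^3 : HF^*((L,\nabla),(T^3,\nabla_p))\neq0\} \]
is $C\cap(\K^*)^3$. Here $\nabla_p$ is the local system on the zero section with holonomy $p$. A compactification in the quintic is shown in~\cite{Han2}, under an assumption on the Fukaya category, to be mirror to a rank two bundle on a line. Both results rest on the Harvey--Lawson cone and on a particular hyperbolic $3$-manifold. In this paper we treat all subvarieties in all dimensions $n\geq3$, by a different construction.

Fix finite sets $A_1,\dots,A_r\subset\Z^n$, each with at least two elements. Let $\Sigma$ consist of those cones in the normal fan of $\sum_i\operatorname{conv}(A_i)$ on which each $\max_{m\in A_i}\langle m,q\rangle$ is attained at least twice. Its conormal lift is
\[ L_\Sigma=\bigcup_{\sigma\in\Sigma}\sigma^\perp\times\sigma\subset T^n\times Q=T^*T^n, \]
where $\sigma^\perp$ is the subtorus annihilating $\sigma$. We say that $L$ is \emph{$\epsilon$-close} to $L_\Sigma$ if two conditions hold. First, for each $(\theta,q)\in L$ there is $(\theta',q')\in L_\Sigma$ with $|\theta-\theta'|<\epsilon$ and $|q-q'|<\epsilon(1+|q|)$. Second, each $q'\in|\Sigma|$ lies within $\epsilon(1+|q'|)$ of the projection of $L$.

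Put $\mathcal{R}=\K[z_1^{\pm1},\dots,z_n^{\pm1}]$. We write $CF(L,\nabla)$ for the Floer complex of a brane with the zero section, the latter carrying its universal $\mathcal{R}$-local system. We regard this as the mirror complex. Its fiber at $p$ computes $HF^*((L,\nabla),(T^n,\nabla_p))$.

\begin{theorem}\label{main}
Let $n\geq3$, let $\K\neq\mathbb{F}_2$ be a field, and let $\epsilon>0$. There are a graded spin exact Lagrangian immersion $L\to T^*T^n$ and a regular almost complex structure $J$ with the following properties.
\begin{itemize}
\item[(i)] $L$ is cylindrical at infinity, has only transverse double points, and is $\epsilon$-close to $L_\Sigma$.
\item[(ii)] For any $f_i=\sum_{m\in A_i}c_{i,m}z^m$ with all $c_{i,m}\in\K^*$, there is a rank one local system $\nabla_f$ on $L$ with $\m_0(L,\nabla_f)=0$, such that $CF(L,\nabla_f)$ is homotopy equivalent to a shift of the Koszul complex of $f_1,\dots,f_r$.
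\end{itemize}
In particular, the Floer-theoretic support of $(L,\nabla_f)$ is $\{f_1=\dots=f_r=0\}$.
\end{theorem}

Here $\m_0$ is the count of holomorphic teardrops used in~\cite{Han}, and no bounding cochain is involved. No transversality or genericity is assumed of the $f_i$.

\begin{corollary}\label{all}
Every nonempty closed subscheme $Y\subsetneq(\K^*)^n$ is the Floer-theoretic support of such a brane, $\epsilon$-close to the conormal lift of a fan supported on $\operatorname{Trop}(Y)$. The top cohomology of its mirror complex is $\mathcal{O}_Y$, and all of the cohomology is annihilated by the ideal of $Y$.
\end{corollary}

\begin{corollary}\label{linear}
\textup{(a)} One immersion over the Bergman fan of a matroid serves for all linear subspaces of $\mathbb{P}^n$ which meet the torus and have that matroid. The mirror complex is a sum of shifts of the structure sheaf.

\textup{(b)} One immersion over the $(n+1)$-valent tropical vertex serves for all lines $C\subset\mathbb{P}^n$ with nonzero Pl\"ucker coordinates, with mirror complex $\mathcal{O}_C\oplus\mathcal{O}_C[1]$ up to shift. Here $\mathcal{O}_C$ is restricted to the torus.
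\end{corollary}

One would prefer a lift with a single conormal end over each leg, mirror to $\mathcal{O}_C$ itself. Already for $n=3$ this is impossible for very general complex lines.

\begin{theorem}\label{nogo}
Let $\K$ be algebraically closed. Let $(L,\nabla)$ be an unobstructed rank one brane in $T^*T^3$, in the sense of~\cite{Han}, which at infinity consists of one translate of the periodized conormal to each leg of $V$. Suppose that its Floer-theoretic support is a generic line, and let $x$ be the cross-ratio of the four punctures. Then $x$ and $1-x$ are multiplicatively dependent.
\end{theorem}

\begin{remark}
For $n=3$ our immersion is not Haney's. It approximates $L_\Sigma$, which contains the whole zero section over the vertex, and its ends are only close to conormals. We also regard $J$ as part of the brane, since teardrops of expected dimension $-1$ occur in families of almost complex structures; indeed our proof uses them. We do not know whether $\mathcal{O}_Y$ itself can always be obtained when more complicated ends are allowed.
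\end{remark}

The immersion starts as a fiberwise sum of tropical Lagrangian hypersurfaces, an operation expected to be mirror to the tensor product~\cite{Sub,HH}. We present it as the symplectic reduction of an embedded Lagrangian. Reductions normally need a bounding cochain, which is determined by the cyclic element argument of Fukaya~\cite{Fuk}; see also~\cite{LL,Gao}. Proposition~\ref{reduction} is a special case of that argument. The main new step removes the bounding cochain. Surgery at the double points supporting it, as in~\cite{PW}, would destroy exactness. Instead we keep these points and attach exact handles beside them, using the ambient surgery of Dimitroglou Rizell~\cite{DR}. An area estimate shows that the resulting equations for the holonomies of the handles are triangular, and wall-crossing makes them solvable.

Section~\ref{floer} sets up the Floer theory. Section~\ref{hyperplanes} treats hyperplanes, and Section~\ref{lifts} constructs the fiberwise sum. The handles are attached in Section~\ref{handles}. Theorem~\ref{main} and its corollaries are proved in Section~\ref{support}, and Theorem~\ref{nogo} in Section~\ref{obstruction}.

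\section{Immersed Floer theory}\label{floer}

\subsection{Lagrangian immersions}
Let $M=T^*T^n$, with $\lambda=q\cdot d\theta$. Our immersions are exact, graded, spin, and cylindrical and embedded at infinity. We call one \emph{generic} if it is transverse to the zero section and its only self-intersections are transverse double points off the zero section, at each of which the primitive $f_L$ takes two different values.

A \emph{switching point} is an ordered pair $c=(c_-,c_+)$ of distinct points with the same image. Its action is $a(c)=f_L(c_+)-f_L(c_-)$, and $c$ is \emph{positive} if $a(c)>0$. A teardrop whose boundary runs from $c_-$ to $c_+$ has area $a(c)$, and the degree $|c|$ is normalized so that its expected dimension is $|c|-2$. More generally, a \emph{polygon} is a holomorphic disk with one output corner $c$ and input corners $c_1,\dots,c_l$, all positive. It has area $a(c)-\sum a(c_i)$ and expected dimension
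\begin{equation}\label{dim}
|c|-2-\sum_i(|c_i|-1).
\end{equation}

We use compatible almost complex structures $J$ of contact type at infinity. Near each double point we require $J$ to be integrable and the branches to be real analytic. By~\cite[Proposition 2.3]{EES} and its proof, the universal moduli spaces of polygons over such $J$ are cut out transversely. For an open dense set of $J$, called \emph{regular}, so are all moduli spaces up to any given dimension. The argument applies to our noncompact $L$ because polygons stay in a compact set.

We use freely the standard compactness, gluing and orientation results for polygons, and for strips and triangles with ends on clean intersections~\cite{EES,FOOO,AB,Poz}. Nonconstant strips and triangles are made regular by domain-dependent almost complex structures, fixed along the boundary.

\subsection{Obstructions}
By exactness, a bubble on the boundary of a strip or triangle is a tree of polygons attached at a positive corner $c$. Such a corner lowers the dimension of the strip or triangle by $|c|-1$. For regular $J$, induction on~\eqref{dim} gives $|c|\geq2$, with equality only when the tree is a single teardrop. So bubbling has codimension at least one, and in codimension one only rigid teardrops occur.

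For a rank one local system $\nabla$, let $\m_0(L,\nabla)$ be the count of rigid teardrops, weighted by sign and holonomy. It lies in the span of the positive switching points of degree two. If it vanishes, the bubbling terms cancel and $CF(L,\nabla)$ is a complex, as in~\cite[\S2]{Han}.

If all positive switching points have degree at least four, bubbling has codimension at least three. Then $CF(L,\nabla)$ is defined for every $\nabla$, and up to homotopy it is independent of $J$ and invariant under Hamiltonian isotopy; compare~\cite{AB}.

\subsection{Reduction}
Let $K=T^k$ with $k\geq1$. Write $(\kappa,\mu)$ for the coordinates on $T^*K$, and put $\hM=M\times T^*K$ and $N=n+k$.

\begin{definition}
A \emph{presentation} is a generic immersion $\hL\to\hM$ such that:
\begin{itemize}
\item[(i)] its positive switching points have degree at least four and lie off $\{\mu=0\}$;
\item[(ii)] it is transverse to $\{\mu=0\}$, also at infinity, and the induced Lagrangian immersion of $L=\hL\cap\{\mu=0\}$ in $M$ is generic.
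\end{itemize}
\end{definition}

Along $L$, the plane $T\hL$ is canonically homotopic to the sum of $TL$ and a cotangent fiber of $K$. Thus $L$ inherits a grading and a spin structure, as well as a primitive. A local system $\hn$ on $\hL$ restricts to a local system $\nabla$ on $L$. We write $CF(\hL,\hn)$ for the Floer complex with $T^n\times K$, using the universal local system on $T^n$ and the trivial one on $K$.

The Lagrangians $\hL$ and $L\times K$ meet cleanly along a diagonal component $\Delta\cong L$, and transversely at one point for each switching point of $L$. With the induced brane structures, the coefficient system on $\Delta$ is trivial.

An almost complex structure on $\hM$ is \emph{split over $J$} if, on a large compact set, it makes the projection to $T^*K$ holomorphic for the flat structure $J_K$ and equals $J\oplus J_K$ near $M\times K$. By monotonicity we may take this set to contain all polygons on $L\times K$. Their $T^*K$-components are constant, so they are products of polygons on $L$ with points of $K$. The same applies to strips between $L\times K$ and $T^n\times K$.

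Choose a generic family $\hJ_t$, of contact type at infinity, which is split over a regular $J$ along the boundary on $L\times K$. Consider strips between $\hL$ and $L\times K$ going from an unconstrained point of $\Delta$ to a switching point $c$. They stay in a compact set by the integrated maximum principle. The boundary of such a strip $u$ gives a path $\sigma(u)$ in $\hL$ from $c_-$ to $c_+$: follow one side to $\Delta$, and then the other side, projected to $L\subset\hL$. The area of $u$ is $a(c)$. These strips form a space of dimension $|c|-1$ modulo translation. For $|c|=1$, let $\beta(c)$ be their signed count, weighted by parallel transport along $\sigma(u)$.

\begin{proposition}\label{reduction}
If $\beta(c)=0$ for every positive $c$ of degree one, then $\m_0(L,\nabla)=0$ and $CF(L,\nabla)$ is isomorphic to $CF(\hL,\hn)$ up to shift.
\end{proposition}
\begin{proof}
Consider a point where a branch of $L$ meets another Lagrangian $L'$ transversely, with $L'$ either a second branch or the zero section. Above it there is a constant triangle with sides on $\hL$, $L\times K$ and $L'\times K$. After a linear shear, its boundary conditions split as $(TL,TL,TL')$ in $M$ and (fiber, base, base) in $T^*K$. With the two clean corners unconstrained, the linearized problem is that of a constant strip at a transverse intersection. So this triangle is regular and rigid.

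For positive $c,c'$ of degree two, let $U(c,c')$ count rigid strips from $\Delta$ to $c$ with one corner at $c'$ on $L\times K$. They have area $a(c)-a(c')$. Hence $U$ is triangular with respect to action, and by the previous paragraph its diagonal entries are $\pm1$.

Now take the one-dimensional space of strips from $\Delta$ to $c$, with $|c|=2$. A strip from $\Delta$ to $\Delta$ has zero area, so there is no breaking at $\Delta$. The ends are therefore of two kinds: breaking at a switching point of degree one, and bubbling of a rigid teardrop on $L\times K$. The first kind contributes multiples of the $\beta(c')$. The second contributes $\pm(U\m_0)(c)$. Thus $U\m_0=0$, and $\m_0=0$.

Finally, $CF(L,\nabla)$ and $CF(\hL,\hn)$ have the same generators, with the same actions. Define a map between them by counting rigid triangles on $\hL$, $L\times K$ and $T^n\times K$, with unconstrained inputs on $\Delta$ and on $\{v\}\times K$, where $v\in L\cap T^n$. The ends of the one-dimensional moduli spaces give the two compositions with the differentials, together with multiples of $\beta$ and $\m_0$. So this is a chain map. It is triangular with respect to action, with diagonal given by the constant triangles, and is therefore invertible.
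\end{proof}

\section{Lagrangian hyperplanes}\label{hyperplanes}
We need an explicit model of the Lagrangian pair of pants in any dimension. It is a variant of those in~\cite{Mat,Hic1}.

Let $A$ be a finite set with $|A|\geq2$, and use coordinates $(\theta,p)$ on $T^*T^A$. Put
\[ \phi(p)=\log\sum_{j\in A}e^{p_j},\qquad s=d\phi,\qquad u_j=\phi-p_j=-\log s_j . \]
The vector $s$ lies in the open simplex with vertices $e_j$. Fix $\eta>0$ with $e^{-3\eta}>3/4$. Choose $\chi\colon[\eta,\infty)\to[0,\infty)$, equal to $(u-\eta)^{3/2}$ near $\eta$ and to $u$ on $[3\eta,\infty)$, with $0<\chi'\leq2$ on $(\eta,\infty)$.

The region $D=\{u_j\geq\eta\text{ for all }j\}$ is star-shaped about $0$ and contains disjoint collars $\{\eta\leq u_j\leq3\eta\}$. Define $\tphi=p_j+\chi(u_j)$ on the $j$th collar and $\tphi=\phi$ on the rest of $D$. On that collar,
\begin{equation}\label{collar}
d\tphi=e_j+\chi'(u_j)(s-e_j).
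\end{equation}
So $d\tphi$ lies in the open simplex over the interior of $D$, and $(d\tphi)_j>1/2$ exactly when $s_j>1/2$.

Let $L_A$ be the union of the two graphs $\theta=\pm\frac12d\tphi$ over $D$. They meet only over $\partial D$, where their fronts form semicubical cusps. Thus $L_A$ is an embedded Lagrangian. It is exact, because $h=\tphi-p\cdot d\tphi$ vanishes on $\partial D$, and the two sheets define a Maslov potential. It has bounded geometry for the flat metric. It retracts onto a graph with two vertices and $|A|$ edges, so it is spin and $H_1(L_A)\to H_1(T^A)$ is injective.

Off the collars, $h=-\sum s_l\log s_l$. On the $j$th collar, $h=\chi-\chi'\,p\cdot du_j$, and $p\cdot du_j=\sum s_l\log s_l-\log s_j$ is bounded. Together with~\eqref{collar}, this gives a constant $C$ such that
\begin{equation}\label{estimate}
|h|\leq C\operatorname{dist}(d\tphi,\Z^A)\quad\text{on }D.
\end{equation}

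\begin{lemma}\label{pants}
Over $\Z[H_1(T^A)]=\Z[w_j^{\pm1}]$, the Floer complex of $L_A$ with the zero section has two generators, and its differential is $\sum_j\pm w_j$.
\end{lemma}
\begin{proof}
Put $b=1/(2|A|)$. The generators are $\theta=\pm(b,\dots,b)$, and their degrees differ by one. Lift a strip to the universal cover, so that it joins $(b,\dots,b)$ to $k-(b,\dots,b)$ for some $k\in\Z^A$. We give it weight $w^k$; this fixes our sign convention for holonomies. Strips cannot break, so the count $n_k$ in each class is independent of the almost complex structure. Since $\sum\theta_j$ is constant along the lift of $L_A$, we have $\sum k_j=1$.

Consider a strip for the flat complex structure. The holomorphic function $\sum(p_j+i\theta_j)$ has zero real part on one side and constant imaginary part on the other. It therefore sweeps out zero area and is constant, so $\sum p_j=0$ on the strip.

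Fix $\tau\in(1/4,1/2)$. At a point of $L_A$ with $\theta_j\equiv\tau\pmod1$ we have $(d\tphi)_j>1/2$, so $p_j$ is the strictly largest coordinate. On the strip this gives $p_j>0$. Hence $p_j+i\theta_j$ maps the boundary on $L_A$ away from the rays $\{\operatorname{Re}\leq0,\ \operatorname{Im}=\tau+l\}$, $l\in\Z$. The winding number of the whole boundary just to the right of $i(\tau+l)$ is therefore, up to a fixed sign, the net number of times the other side crosses height $\tau+l$. Winding numbers of holomorphic functions are nonnegative, and these crossing numbers sum to $k_j$. So all $k_j$ have weakly the same sign, and $k=e_j$ for some $j$. By compactness, $n_k=0$ for all other $k$.

Permutations of $A$ preserve $L_A$. A change of spin structure changes each $n_k$ only by a sign, since $H_1(L_A)$ injects into $H_1(T^A)$. So $|n_{e_j}|$ is independent of $j$. If it were not $1$, the differential would vanish over some finite field. On the double cover $\theta_j\in\R/2\Z$, Floer cohomology would then have rank four.

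On $L_A\cap\{p=te_j\}$ the number $t$ is bounded above. It is positive for $\theta_j\in(b,1-b)$ modulo $1$, and negative for $\theta_j\in(-b,b)$. Choose $\psi\colon\R/2\Z\to\R$ of integral zero, as the sum of two bump functions. The first is nonnegative, supported in $(0,1)$, and very large on $[b,1-b]$. The second is nonpositive and supported in $(1+b,2-b)$. The graph $p=\psi(\theta_j)e_j$ is Hamiltonian isotopic to the zero section and meets the cover of $L_A$ in just two transverse points. This is a contradiction.
\end{proof}

\section{Lagrangian lifts by reduction}\label{lifts}
Take $K=\prod_iT^{A_i}$. On the cotangent fiber of $\hM$ use the linear coordinates $P=(q,p)$, where
\[ p_{i,m}=\langle m,q\rangle+\mu_{i,m}\qquad(m\in A_i). \]
This unimodular change identifies $\hM$ with $T^*T^n\times\prod_iT^*T^{A_i}$. The loop dual to $p_{i,m}$ has class $(m,e_{i,m})$ in $H_1(T^n\times K)$.

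\begin{proposition}\label{lift}
There is an embedded presentation $\hL\subset\hM$, with no compact components, whose reduction is $\epsilon/2$-close to $L_\Sigma$. For each $f$ as in Theorem~\ref{main}, it carries a rank one local system $\hn$ such that $CF(\hL,\hn)$ is homotopy equivalent to a shift of the Koszul complex of $f$.
\end{proposition}
\begin{proof}
\emph{Construction.} We make the product of a cotangent fiber with the $L_{A_i}$ cylindrical. Let $\nu_0$ be a smooth convex function, with $\nu_0(t)=1$ for $t\leq1/2$ and $\nu_0(t)=t$ for $t\geq2$. For small $\delta>0$ put $\nu(P)=\delta\nu_0(|P|)$, so that $|d\nu|\leq\delta$. Using the notation of Section~\ref{hyperplanes} for each $A_i$, put
\[ G_i=\nu\,\phi(p_i/\nu),\qquad \widetilde G_i=\nu\,\tphi(p_i/\nu). \]
Let $\hL_0$ be the union of the $2^r$ graphs of
\begin{equation}\label{sheets}
\tfrac12\sum_i\big(dG_i\pm d\widetilde G_i\big)
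\end{equation}
over the region where $p_i/\nu\in D$ for all $i$. This region is star-shaped and contains $\{p=0\}$, so no component is compact.

Along the collars,
\[ \nu\,d\big(u_j(p_i/\nu)\big)=(s-e_j)+O(\delta), \]
and $|s-e_j|$ is bounded below. So for small $\delta$, the cusp edges belonging to different $i$ are mutually transverse. Thus $\hL_0$ is smooth: it is the transverse fiber product of $\prod L_{A_i}$ with the map $P\mapsto(p_i/\nu)_i$. It inherits a spin structure, and it is exact and graded as before. It is cylindrical at infinity by homogeneity.

Two distinct points of $\hL_0$ over the same $P$ differ by a sum of terms
\[ \pm d\widetilde G_i=\pm\big(d\tphi(p_i/\nu)+h(p_i/\nu)\,d\nu\big), \]
over indices $i$ with $p_i/\nu$ in the interior of $D$. Let $d_0>0$ be the largest of the distances from these $d\tphi(p_i/\nu)$ to $\Z^{A_i}$. By~\eqref{estimate}, the sum is at distance at least $d_0(1-rC\delta)$ from the lattice. Hence $\hL_0$ is embedded for small $\delta$.

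\emph{Position.} Take points $(\theta,q)$ in the reduction of $\hL_0$ with $\delta\to0$. Pass to a subsequence along which $\theta$ and $v=q/(1+|q|)$ converge. If $m$ does not maximize $\langle\cdot,\lim v\rangle$ on $A_i$, then the $m$th components of $s$ and $d\tphi$ at $p_i/\nu$ tend to zero. No component of $s$ exceeds $e^{-\eta}$, so there are at least two maximizers. Hence $\lim v$ is in the relative interior of some $\sigma\in\Sigma$.

By~\eqref{sheets}, $\lim\theta$ is a sum over $i$ of linear combinations of the maximizers in $A_i$, each with coefficient sum $0$ or $1$. It therefore lies in $\sigma^\perp$. Conversely, for $q\in|\Sigma|$ and $\mu=0$, all components of $s$ are at most $1/2$. So $\hL_0$ is a nonempty union of graphs near $(q,0)$. This proves closeness for small $\delta$.

A small generic Hamiltonian perturbation, homogeneous at infinity, makes $\hL_0$ transverse to $\{\mu=0\}$. Every small exact deformation of the reduction is then induced by one of $\hL_0$, so we can also make the reduction generic. This defines $\hL$.

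\emph{Floer complex.} Undo the perturbation and the shear by $\frac12\sum dG_i$, which preserves the zero section. Then rescale the fibers by $1/\delta$. Over the ball of radius $1/(2\delta)$, the result is the product of a cotangent fiber with $\prod L_{A_i}$. The strips have area bounded independently of $\delta$, so by monotonicity they lie over this ball when $\delta$ is small.

Use a product almost complex structure there. By Lemma~\ref{pants}, the complex with universal coefficients on $T^n\times K$ is the Koszul complex of the elements $\sum_{m\in A_i}\pm w_{i,m}z^m$. Twisting $\hL$ by a local system pulled back from $K$ specializes the $w_{i,m}$ to any prescribed values in $\K^*$. We choose these so that $\pm w_{i,m}=c_{i,m}$.
\end{proof}

\section{Handles and unobstructedness}\label{handles}
It remains to arrange that $\beta=0$.

\begin{proposition}\label{kill}
Let $n\geq3$ and $\K\neq\mathbb{F}_2$. Let $\hL$ be an embedded presentation with no compact components. There is a presentation $\hL^\sharp$, obtained by attaching $1$-handles, whose reduction $L^\sharp$ differs from $L$ only in arbitrarily small balls around double points. There are also regular $J$ and $\hJ_t$ such that every rank one local system $\hn$ on $\hL$ has an extension $\hn^\sharp$ with $\beta=0$ and $CF(\hL^\sharp,\hn^\sharp)\simeq CF(\hL,\hn)$.
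\end{proposition}

\subsection{Construction}
Let $\mathcal{C}$ be the set of positive switching points of $L$ of degree one, and let $a_{\max}$ be their largest action. We attach two handles at each $c\in\mathcal{C}$. Write $a=a(c)$.

Choose Darboux coordinates $\zeta=x+iy$ in which the branches through $c_-$ and $c_+$ are $\R^n$ and $i\R^n$. Near $c_-$, the Lagrangian $\hL$ is generated by a function of $(x,\mu)$ vanishing on $\{\mu=0\}$. Cutting this function off near the origin is a Hamiltonian isotopy which does not change $L$. We do the same at $c_+$. Put
\[ \rho=\tfrac14|\zeta|^2+\tfrac12|\mu|^2,\qquad \alpha=d^c\rho=\tfrac12(x\,dy-y\,dx)+\mu\,d\kappa . \]
Then, for small $r_1$, we have
\[ \hL=(\R^n\times T^*_{\kappa_-}K)\sqcup(i\R^n\times T^*_{\kappa_+}K)\quad\text{in }\{\rho\leq r_1\}, \]
where $\kappa_\pm$ are the $K$-coordinates of $c_\pm$. In this region $\alpha$ is a primitive of the symplectic form vanishing on $\hL$ and on $L\times K$. Choose $r_1>r_2>r_3>r_4>0$ with
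\begin{equation}\label{ratio}
\big(\sqrt{r_1/r_2}-1\big)a>a_{\max},\qquad \big(\sqrt{r_3/r_4}-1\big)a>a_{\max}.
\end{equation}
We call $\{r_2\leq\rho\leq r_1\}$ and $\{r_4\leq\rho\leq r_3\}$ the \emph{shells}.

For $m\equiv1\pmod4$, consider the embedded holomorphic sector
\[ \xi\mapsto\big(\xi,\,b(\xi/R)^m,\,0,\dots,0\big),\qquad |\xi|\leq R,\quad 0\leq\arg\xi\leq\pi/2 . \]
Its straight sides lie on $\R^n$ and $i\R^n$, and its outer arc meets $L$ only at the endpoints. Its area is $\frac\pi4(R^2+mb^2)$. Taking $m$ large and $b$ small, we make the area equal to $a$ and place the arc in $\{r_3<\rho<r_2\}$. Using the second and third coordinates, we get another sector of area $a$, contained in $\{\rho<r_4\}$. The two sectors meet only at the origin. We label them by symbols $h$, put $a(h)=a$, and call their arcs $\gamma_h$. The area condition says that $\int_{\gamma_h}\lambda$ equals the difference of the values of $f_L$ at the endpoints.

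For a function $g$ having $0$ as a regular value, let
\[ \Gamma(g)=\{(X,\tfrac32w\,dg(X)):w^2=g(X)\} \]
be the Lagrangian with front $\pm g^{3/2}$. By the standard neighborhood theorems, there are Darboux coordinates $(X_1,X',Y_1,Y')$ along $\gamma_h$ in which:
\begin{itemize}
\item $\gamma_h$ is the interval $[-1,1]$ in the $X_1$-axis;
\item the sector lies in the half-plane $\{X'=Y'=0,\ Y_1\geq0\}$;
\item $L=\Gamma(g_0)$, where $g_0=|X_1|-1$.
\end{itemize}
We are free to twist these coordinates along $\gamma_h$ by any path from the identity to $O(n-1)$ in $U(n-1)$.

To lift the chart, choose a function $\varkappa\colon M\to\R^k$ which equals lifts of $\kappa_\mp$ near the two endpoints. The time-one flow of $\pm\langle\mu,\varkappa\rangle$ preserves $\mu$, and on $\{\mu=0\}$ it translates the $K$-coordinate by $\varkappa$. Composing with it gives a chart on $\hM$, along a lift of $\gamma_h$, in which $\hL=\Gamma(g_0)$ with base coordinates $(X,\mu)$.

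For small $\tau>0$ and $0<|\mu_0|^2<\tau/2$, replace $g_0$ by
\[ g=\operatorname{rmax}\big(g_0,\ \tau(1+X_1^2)-|X'|^2-|\mu-\mu_0|^2\big). \]
Here $\operatorname{rmax}$ is a regularized maximum, equal to the maximum when its arguments differ by more than $\tau/10$. This attaches a $1$-handle within $O(\sqrt\tau)$ of the arc; it is the ambient $0$-surgery of~\cite{DR}. The result is exact, by the condition on $\int_{\gamma_h}\lambda$. Twisting the chart changes the Maslov number of the handle by an arbitrary integer, so we can make the grading extend. The spin structure extends as well.

On $\{g\geq0\}$ we have $X_1\partial_{X_1}g>0$ for $X_1\neq0$. So $g$ has a single critical point there, of index $N-1$, lying over $\mu_0\neq0$. It gives one positive switching point, of degree $N\geq4$. The reduction is $\Gamma(g|_{\mu=0})$, which in the same way has one new positive switching point, of degree $n\geq3$.

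Attaching all the handles gives a presentation $\hL^\sharp$, and the set $\mathcal{C}$ is unchanged. The form $\alpha$ restricts to a closed form on $\hL^\sharp\cap\{\rho\leq r_1\}$. It is supported on the handles, and its integral across each one, from the $c_-$ side to the $c_+$ side, is $a$.

\begin{lemma}\label{invariance}
For small $\tau$ and every extension $\hn^\sharp$ of $\hn$, we have $CF(\hL^\sharp,\hn^\sharp)\simeq CF(\hL,\hn)$.
\end{lemma}
\begin{proof}
By monotonicity there is a disk bundle $\hM_0$ containing all strips for $CF(\hL,\hn)$, and this remains true however $\hL$ is modified outside $\hM_0$. Since $\hL$ has no compact components, we can slide the endpoints of the lifted arcs along $\hL$ out of $\hM_0$. Since $(\hM,\hM\setminus\hM_0)$ is $1$-connected, we can push the rest of the arcs out too.

By general position, the arcs stay embedded and disjoint, and meet $\hL$ only at their endpoints, without tangency. Inserting small coils, continuously in the parameter, preserves the condition on the integral of the Liouville form. Carry the charts along and fix a sufficiently small $\tau$. We obtain an exact regular homotopy of $\hL^\sharp$ whose double points remain transverse and have constant action. It is therefore induced by a compactly supported Hamiltonian isotopy. At the end the handles lie outside $\hM_0$, and the two Floer complexes coincide.
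\end{proof}

\subsection{Teardrops through the handles}
We modify each sector so that its boundary lies on $L^\sharp$. Fix an odd nondecreasing function $\vartheta(X_1)$, equal to $\pi/2$ for $X_1\geq1/2$. In $\Gamma(g|_{\mu=0})$, consider the path parametrized by $X_1$ with
\[ (w,X_2)=\sqrt{g(X_1,0,0)}\,(\sin\vartheta,\cos\vartheta),\qquad X_3=\dots=X_n=0 . \]
It crosses the handle once and continues along the straight sides of the sector. It has the form $Y_1=\upsilon(X_1)\geq0$, $(X',Y')=Z(X_1)$, where $Z$ is supported in $[-1/2,1/2]$ and has $C^1$-norm $O(\sqrt\tau)$.

Let $\chi_0$ be a fixed cutoff function equal to $1$ near $0$. Near $\gamma_h$, replace the sector by
\[ \{Y_1\geq\upsilon(X_1),\ (X',Y')=\chi_0(Y_1)Z(X_1)\}. \]
For small $\tau$ this surface is symplectic, and it avoids the new double point. We obtain an embedded symplectic teardrop $D_h$ on $L^\sharp$ with corner $c$.

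Choose $J^0$ making every $D_h$ holomorphic, and standard in the Darboux balls except near the arcs. Choose $\hJ^0$ split over $J^0$ and standard on all shells. This is possible because the arcs avoid the shells, and a split structure need only equal $J^0\oplus J_K$ for small $|\mu|$.

\subsection{An area estimate}
For a strip $u$ from $\Delta$ to $c\in\mathcal{C}$, possibly broken and with polygons attached, let $k_h$ be the algebraic number of times $\sigma(u)$ crosses the handle $h$.

\begin{lemma}\label{area}
For almost complex structures close to $\hJ^0$, every such $u$ has $k_h\geq0$ for all $h$. Suppose that $k_h>0$ for some $h$ with $a(h)\geq a(c)$. Then $h$ is attached at $c$, we have $k_h=1$, all other crossing numbers vanish, and $u$ lies in the region $\{\rho<r_1\}$ at $c$.
\end{lemma}
\begin{proof}
By Gromov compactness it suffices to treat $\hJ^0$. Work at any one point of $\mathcal{C}$, of action $a$, and let $k_{\mathrm{in}}$ and $k_{\mathrm{out}}$ be the crossing numbers of its two handles. Let $E(r)$ be the area of $u$ in $\{\rho\leq r\}$, and let $\ell(r)$ be the integral of $\alpha$ over the part of $u$ in $\{\rho=r\}$. We may assume that the $r_i$ are regular values. Stokes' theorem gives
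\[ E(r)=\ell(r)+ak_{\mathrm{in}}\ \text{ on the inner shell},\qquad E(r)=\ell(r)+a(k_{\mathrm{in}}+k_{\mathrm{out}})\ \text{ on the outer one}. \]

On the shells $u$ is holomorphic for the standard structure, so $\ell\geq0$. The function $\sqrt\rho$ is convex, hence plurisubharmonic, and $d^c\sqrt\rho=\alpha/(2\sqrt\rho)$ vanishes on the boundary conditions there. So $\ell(r)/\sqrt r$ is nondecreasing on each shell. Thus
\[ a_{\max}\geq E(r_1)-E(r_2)=\ell(r_1)-\ell(r_2)\geq\big(\sqrt{r_1/r_2}-1\big)\ell(r_2). \]
By~\eqref{ratio} we get $\ell(r_2)<a$, and similarly $\ell(r_4)<a$. Therefore
\[ ak_{\mathrm{in}}=E(r_4)-\ell(r_4)>-a,\qquad ak_{\mathrm{out}}=E(r_2)-E(r_3)-\ell(r_2)+\ell(r_3)>-a, \]
and both integers are nonnegative.

We also have $a(k_{\mathrm{in}}+k_{\mathrm{out}})\leq E(r_2)$. Summing over $\mathcal{C}$ gives
\[ \sum_hk_h\,a(h)\leq\operatorname{area}(u)=a(c). \]
The hypothesis of the second assertion forces equality. Then $u$ has no area outside the regions $\{\rho\leq r_2\}$. Being connected, it lies in the one at $c$, and the assertion follows.
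\end{proof}

\subsection{Wall-crossing}
For a handle $h$ attached at $c$, let $n_h\in\Z$ be the signed count of rigid strips from $\Delta$ to $c$ with $k_h=1$.

\begin{lemma}\label{wall}
There are regular $J$ and $\hJ_t$, arbitrarily close to $J^0$ and $\hJ^0$, for which every $n_h$ is nonzero in $\K$.
\end{lemma}
\begin{proof}
Since $|c|=1$, the teardrop $D_h$ has expected dimension $-1$. It is embedded, so its deformations are governed by a Cauchy--Riemann operator of index $-1$ on its normal bundle. Varying $J^0$ near an interior point, while keeping $D_h$ holomorphic, adds an arbitrary antilinear term of order zero supported there. If the kernel is nonzero then so is the cokernel, and by unique continuation such a term can be chosen to decrease both. We may therefore assume that the operator is injective.

The nearby $J$ for which $D_h$ persists then form a smooth hypersurface $W_h$. These hypersurfaces are mutually transverse, since the $D_h$ have disjoint interiors.

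We claim that for generic $J\in\bigcap W_h$, the $D_h$ are the only polygons in the Darboux balls with output in $\mathcal{C}$. Any such polygon $u$ has area at most $a(c)$. Its inputs can only be new switching points, of degree $n$, so its expected dimension is negative. If $u$ is not one of the $D_h$, then by comparison of areas it omits an open subset of each of them. Variations of $J$ supported in these subsets can restore the conditions $J\in W_h$ without affecting $u$. So the universal moduli space of such $u$ remains transversely cut out over $\bigcap W_h$, and the claim follows from the Sard--Smale theorem.

Work in a small neighborhood of such a $J$. By compactness, the only polygons of this kind are now the deformations of the $D_h$ over the $W_h$. Along a generic path of pairs $(J,\hJ_t)$, the strips counted by $n_h$ form a $1$-manifold.

By Lemma~\ref{area}, these strips and their limits lie in $\{\rho<r_1\}$. Apart from $c$, the positive switching points there have degree at least three. A strip ending at $c$ which starts at such a point, or has a corner there, has expected dimension at most $-2$, and does not occur along the path. A polygon with output $c$ uses all the available area. So the only degeneration is the constant strip at $c$ with $D_h$ attached.

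That constant strip is regular, as in the proof of Proposition~\ref{reduction}. Gluing gives exactly one end for each transverse crossing of $W_h$. Hence $n_h$ depends only on the side of $W_h$, and its two values differ by one. At least one of them is nonzero in $\K$. The hypersurfaces are transverse, so the sides can be chosen independently.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kill}]
Take $J$ and $\hJ_t$ from Lemma~\ref{wall}. Fix one extension of $\hn$, and multiply its parallel transport across each handle $h$ by a variable $t_h\in\K^*$. Let $h,h'$ be the handles at $c$. Paths from $c_-$ to $c_+$ in $\hL^\sharp\cap\{\rho<r_1\}$ with the same crossing numbers are homologous. So Lemma~\ref{area} gives
\[ \beta(c)=n_h\,\omega_h\,t_h+n_{h'}\,\omega_{h'}\,t_{h'}+P_c , \]
where $\omega_h,\omega_{h'}\in\K^*$, and $P_c$ is a polynomial in the variables of handles of action strictly less than $a(c)$. Since $\K\neq\mathbb{F}_2$, every element of $\K$ is a sum of two units. We can therefore solve the equations $\beta(c)=0$ in order of increasing action. Lemma~\ref{invariance} completes the proof.
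\end{proof}

\section{Floer-theoretic support}\label{support}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{kill} to the presentation from Proposition~\ref{lift}, using balls so small that the reduction $L^\sharp$ is $\epsilon$-close to $L_\Sigma$. Neither $L^\sharp$ nor $J$ depends on the coefficients of $f$. Given $f$, take $\hn$ from Proposition~\ref{lift}, extend it by Proposition~\ref{kill}, and let $\nabla_f$ be the restriction to $L^\sharp$. By Proposition~\ref{reduction}, $\m_0=0$ and, up to shift,
\[ CF(L^\sharp,\nabla_f)\cong CF(\hL^\sharp,\hn^\sharp)\simeq CF(\hL,\hn). \]
The last complex is homotopy equivalent to the Koszul complex. Its fiber at $p$ is acyclic exactly when some $f_i(p)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
The ideal of $Y$ has a finite tropical basis, that is, a generating set whose tropical hypersurfaces intersect in $\operatorname{Trop}(Y)$~\cite[\S2.6]{MS}. Here $\K$ is trivially valued and we use the maximum convention. Apply Theorem~\ref{main} to the supports of these generators. The remaining assertions hold for any Koszul complex.
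\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
(a) The circuits of a linear space $Y$ form a tropical basis~\cite[\S4.1]{MS}, and their supports depend only on the matroid. A constant linear change of generators turns them into a regular sequence defining $Y$, followed by zeros. So the Koszul complex is a sum of shifts of $\mathcal{O}_Y$.

(b) The line is cut out by $g_j=z_j-b_j(z_1-a_j)$ for $2\leq j\leq n$, where the $b_j$ are nonzero and the $a_j$ are distinct and nonzero. By Lagrange interpolation, the ideal of the $g_j$ contains
\[ f=1-\sum_{j=2}^n\ \prod_{\substack{2\leq l\leq n\\ l\neq j}}\frac{z_l}{b_l(a_j-a_l)} . \]
The supports of these $n$ polynomials do not depend on the line.

The tropical hypersurfaces of the $g_j$ intersect in the union of the rays through $(1,\dots,1)$ and $-e_1$ with the orthant $\{q_1=0,\ q_2,\dots,q_n\leq0\}$. Both rays lie in the tropical hypersurface of $f$. On the orthant, the constant term of $f$ attains the maximum, and another term does so exactly on the rays through $-e_2,\dots,-e_n$. Hence $|\Sigma|$ is the $(n+1)$-valent vertex. Finally, the Koszul complex of $(g_2,\dots,g_n,f)$ is isomorphic to that of $(g_2,\dots,g_n,0)$, which is quasi-isomorphic to $\mathcal{O}_C\oplus\mathcal{O}_C[1]$.
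\end{proof}

\section{An obstruction to undoubled lifts}\label{obstruction}
In this section we work in the wrapped Fukaya category of~\cite[\S2]{Han}. The quantity $x\wedge(1-x)$ below is familiar from ideal triangulations of $3$-manifolds~\cite{DGG}. The argument is related to the fact that the link of the Harvey--Lawson cone has no exact filling~\cite{TZ}.

\begin{proof}[Proof of Theorem~\ref{nogo}]
Parametrize the support $C^\circ$ by
\[ z_1=c_1s,\qquad z_2=c_2(s-1),\qquad z_3=c_3(s-x). \]
We first show that the holonomies of $\nabla$ on each end are, up to sign, the values at the corresponding puncture of the monomials which are regular and nonzero there. By symmetry it suffices to treat the leg in the direction $-e_1$.

Let $P_b$ be the conormal of a generic torus $\{\theta_1=\mathrm{const}\}$, with holonomy $b\in(\K^*)^2$. It is mirror to the structure sheaf of the curve $\{(z_2,z_3)=b\}$; see~\cite[\S\S3.1,\,7]{Han}. Accordingly it has an invertible endomorphism $w$ such that $(T^3,\nabla_{(p_1,b)})$ is, up to shift, the cone of $w-p_1$.

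The Reeb flow preserves $q$, and the ends of $P_b$ lie over $\pm e_1$. So the chords at infinity between $L$ and $P_b$ involve only the chosen end of $L$. They form a sequence of clean $2$-tori with distinct actions. Each contributes the cohomology of $T^2$ twisted by the ratio of $b$ and the holonomy of $\nabla$, up to signs from the spin structures~\cite{Poz}. Let $H\subset(\K^*)^2$ be the finite set of points whose coordinates agree with that holonomy up to sign. For $b\notin H$ all these contributions vanish. By the action filtration, $HW^*(L,P_b)$ is then the cohomology of the finite subcomplex $E_b$ spanned by the interior generators.

Let $\operatorname{pr}$ be the projection to $(z_2,z_3)$. For $b\notin H$, the finite-dimensional space $HW^*(L,P_b)$ is nonzero exactly when $w$ has an eigenvalue on it. By the cone formula, this happens exactly when $b\in\operatorname{pr}(C^\circ)$. But the differential of $E_b$ depends algebraically on $b$, so the locus where $E_b$ is not acyclic is Zariski closed. The value of $(z_2,z_3)$ at $s=0$ lies in the closure of $\operatorname{pr}(C^\circ)\setminus H$, and not in $\operatorname{pr}(C^\circ)$. It therefore belongs to $H$, as claimed.

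Truncate the domain of $L$ to a compact oriented $3$-manifold. Its four boundary tori have classes
\[ \pm e_2\wedge e_3,\quad\pm e_3\wedge e_1,\quad\pm e_1\wedge e_2,\quad\pm(e_2-e_1)\wedge(e_3-e_1) \]
in $H_2(T^3)$. These sum to zero, so the signs are $(+,+,+,-)$ up to an overall sign.

Put $\Gamma=\K^*\otimes_\Z\mathbb{Q}$, in which signs are trivial. The holonomy of $\nabla$ induces a map from $H_2(L)$ to $\Lambda^2\Gamma$, and this map kills the class of the boundary. Evaluating at $s=0,1,x,\infty$, we obtain
\begin{align*}
0&=c_2\wedge(c_3x)+\big(c_3(1-x)\big)\wedge c_1+(c_1x)\wedge\big(c_2(1-x)\big)-\frac{c_2}{c_1}\wedge\frac{c_3}{c_1}\\
&=x\wedge(1-x).
\end{align*}
Thus $x$ and $1-x$ are linearly dependent in $\Gamma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} G. Alston and E. Bao, \emph{Exact, graded, immersed Lagrangians and Floer theory}, J. Symplectic Geom. 16 (2018).
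\bibitem{DR} G. Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, arXiv:1205.5544.
\bibitem{DGG} T. Dimofte, M. Gabella and A. Goncharov, \emph{K-decompositions and 3d gauge theories}, arXiv:1301.0192.
\bibitem{EES} T. Ekholm, J. Etnyre and M. Sullivan, \emph{Legendrian contact homology in $P\times\R$}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{Fuk} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, arXiv:1706.02131.
\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.
\bibitem{Gao} Y. Gao, \emph{Functors of wrapped Fukaya categories from Lagrangian correspondences}, arXiv:1712.00225.
\bibitem{Han} S. Haney, \emph{Cusped hyperbolic Lagrangians as mirrors to lines in three-space}, arXiv:2402.03296.
\bibitem{Han2} S. Haney, \emph{Open enumerative mirror symmetry for lines in the mirror quintic}, arXiv:2411.07894.
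\bibitem{HH} A. Hanlon and J. Hicks, \emph{Aspects of functoriality in homological mirror symmetry for toric varieties}, arXiv:2010.08817.
\bibitem{Hic1} J. Hicks, \emph{Tropical Lagrangian hypersurfaces are unobstructed}, arXiv:1904.06005.
\bibitem{Hic2} J. Hicks, \emph{Realizability in tropical geometry and unobstructedness of Lagrangian submanifolds}, arXiv:2204.06432.
\bibitem{Kon} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc. ICM (Z\"urich, 1994).
\bibitem{LL} Y. Lekili and M. Lipyanskiy, \emph{Geometric composition in quilted Floer theory}, arXiv:1003.4493.
\bibitem{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, AMS, 2015.
\bibitem{Mat} D. Matessi, \emph{Lagrangian pairs of pants}, arXiv:1802.02993.
\bibitem{Mik} G. Mikhalkin, \emph{Examples of tropical-to-Lagrangian correspondence}, Eur. J. Math. 5 (2019).
\bibitem{PW} J. Palmer and C. Woodward, \emph{Invariance of immersed Floer cohomology under Lagrangian surgery}, arXiv:1903.01943.
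\bibitem{Poz} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Northern California Symplectic Geometry Seminar, AMS, 1999.
\bibitem{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, \emph{Mirror symmetry is $T$-duality}, Nuclear Phys. B 479 (1996).
\bibitem{Sub} A. Subotic, \emph{A monoidal structure for the Fukaya category}, Ph.D. thesis, Harvard University, 2010.
\bibitem{TZ} D. Treumann and E. Zaslow, \emph{Cubic planar graphs and Legendrian surface theory}, Adv. Theor. Math. Phys. 22 (2018).
\end{thebibliography}

\end{document}
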